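# The structure of Banach spaces with the weakly compact approximation property

Claude

*Autonomous unpublished manuscript*

**Abstract.** *A Banach space has the weakly compact approximation property (W.A.P.) if its identity can be approximated, uniformly on each weakly compact set, by weakly compact operators whose norms stay below a fixed constant. Let $M$ be a subspace of such a space, and suppose that $M$ does not contain $\ell^1$. We prove that $M$ is an Asplund space with the Radon–Nikodým property. If $M$ is not reflexive, it also contains a quasi-reflexive space with a basis whose skipped block sequences are unconditional. Thus every non-reflexive subspace of a space with the W.A.P. contains either $\ell^1$ or a space of James type. The same conclusions hold whenever a quantitative form of Gantmacher's theorem is valid for operators into the space. We also solve several problems of Odell and Tylli: $JT^*$ and $L^p(\ell^1)$ fail the W.A.P., $JT$ and $L^p(c_0)$ fail the inner W.A.P., and $J_p(\ell^q)$ has the W.A.P. if and only if $q>p$.*

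## 1. Introduction.

Write $W(E,F)$ for the weakly compact operators $E\to F$, and put $W(E)=W(E,E)$. Following Astala and Tylli [AT], we say that $E$ has the *weakly compact approximation property* (W.A.P.) if, for some constant $C$, every weakly compact $D\subset E$ and every $\varepsilon>0$ admit $V\in W(E)$ with
$$
\sup_{x\in D}\|x-Vx\|<\varepsilon,\qquad \|V\|\le C. \tag{1.1}
$$
Dropping the restriction on $\|V\|$ gives the *unbounded W.A.P.*

The property comes from the study of De Blasi's measure of weak non-compactness. For an operator $S:Z\to E$ this measure is
$$
\omega(S)=\inf\{\varepsilon>0: SB_Z\subset D+\varepsilon B_E\ \text{for some weakly compact } D\subset E\}.
$$
Gantmacher's theorem says that $\omega(S)$ and $\omega(S^*)$ vanish together. It was shown in [AT] that they are not comparable in general, and that the W.A.P. of $E$ is exactly what makes $\omega(S)$ comparable to the distance from $S$ to $W(Z,E)$ for all $Z$. See [CCN] for recent work on such comparisons.

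Odell and Tylli [OT] investigated which almost reflexive spaces have the W.A.P. They established it for James' space $J$, for $J^*$, and for the quasi-reflexive spaces $J(h_j)$ of [BHO], and they showed that James' tree space $JT$ fails it. Argyros and Tolias [ArT] found a quasi-reflexive hereditarily indecomposable space without it. Saksman and Tylli [ST] proved that certain spaces of nuclear operators have it and that $H^1$ does not. In addition, a space with the W.A.P. and the Dunford–Pettis property must have the Schur property [OT, Prop. 6.10]. These results concern particular spaces or classes, and we know of no earlier structure theorem for arbitrary spaces with the W.A.P.

We study the converse question of how close to reflexive a space with the W.A.P. must be. Our main result is the following. *Suppose that $E$ has the unbounded W.A.P., or that $\omega(S^*)\le C\omega(S)$ for all operators $S$ into $E$. Let $M\subset E$ be a subspace that does not contain $\ell^1$. Then $M$ is an Asplund space and has the Radon–Nikodým property. Moreover, either $M$ is reflexive, or it contains a quasi-reflexive space of James type.* Here "James type" refers to the unconditionality of skipped blocks. This property is a tool in the treatment of $J(h_j)$ in [OT], and our theorem shows that it must occur on a subspace. In particular, every non-reflexive subspace of $E$ contains an unconditional basic sequence.

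Section 2 introduces a hereditary consequence of the W.A.P. and relates it to the inequality for $\omega$. The three parts of the main result are proved in sections 3, 4 and 5. Section 4 also answers Problems 6.17.(ii) and (iii) of [OT]. In section 6 we answer Problems 2.4 and 5.7 of [OT], on vector-valued James spaces and Bochner spaces.

We do not obtain a characterization of the W.A.P. The examples of section 6 show that our necessary conditions are not sufficient, and that a separable $M$ as above need not have a separable bidual. Problem 6.17.(i) of [OT] is not treated here.

All spaces are real and all subspaces are closed. A space is *Asplund* if its separable subspaces have separable duals. For other terminology see [LT] and [DU].

## 2. A hereditary version of the W.A.P.

We say that $E$ has the *weakly compact norming property* (W.N.P.) if for every weakly compact $D\subset E$ and $\varepsilon>0$ there are a Banach space $F$ and $T\in W(E,F)$ with
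$$
\|x\|\le\|Tx\|+\varepsilon,\qquad x\in D. \tag{2.1}
$$
If $\|T\|$ can be bounded independently of $D$ and $\varepsilon$, then $E$ has the *bounded W.N.P.* The unbounded W.A.P. implies the W.N.P., by taking $T=V$. The W.N.P. passes to subspaces, by restricting $T$.

Two observations will be used repeatedly.

**Lemma 2.1.** *(i) If $E$ has the W.N.P. and $R\subset E$ is a reflexive subspace, then there is a weakly compact operator $T$ defined on $E$ with $\|x\|\le2\|Tx\|$ for $x\in R$.*

*(ii) If $T\in W(E,F)$ and $(x_n)\subset E$ is weakly Cauchy, then $(Tx_n)$ converges weakly to some $y\in F$. Every tail of $(x_n)$ has rational convex combinations $g$ with $\|Tg-y\|$ arbitrarily small. The same coefficients can be used for finitely many such sequences.*

*Proof.* For (i) apply (2.1) to $B_R$ with $\varepsilon=1/2$. In (ii) the sequence $(Tx_n)$ is weakly Cauchy and relatively weakly compact, so it converges weakly. Now apply Mazur's theorem in $F$, or in a finite power of $F$. $\square$

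The bounded W.N.P. characterizes the range spaces for which Gantmacher's theorem has the following quantitative form.

**Proposition 2.2.** *$E$ has the bounded W.N.P. if and only if there is $C<\infty$ such that $\omega(S^*)\le C\omega(S)$ for every Banach space $Z$ and every operator $S:Z\to E$.*

*Proof.* By Krein's theorem it suffices to consider absolutely convex weakly compact sets $D$.

Suppose that $E$ has the bounded W.N.P. with constant $C$, and that $SB_Z\subset D+\varepsilon B_E$. Take $T$ as in (2.1) with $\|T\|\le C$. The set $L=T^*B_{F^*}$ is convex and weakly compact. For $x^*\in B_{E^*}$ we have
$$
\sup_{x\in D}\min_{l\in L}(x^*-l)(x)=\sup_{x\in D}\big(x^*(x)-\|Tx\|\big)\le\varepsilon .
$$
The minimax theorem gives $l\in L$ with $|x^*-l|\le\varepsilon$ on $D$. Then $\|S^*x^*-S^*l\|\le(C+2)\varepsilon$. Since $S^*L$ is weakly compact, $\omega(S^*)\le(C+2)\omega(S)$.

Conversely, assume the inequality, and let $D$ and $\varepsilon$ be given. Let $Z$ be $E$ with the equivalent norm whose unit ball is $D+\varepsilon B_E$, and let $S:Z\to E$ be the identity. Then $\omega(S^*)\le C\varepsilon$. Hence there is a weakly compact $L\subset E^*$ such that every $x^*\in B_{E^*}$ has the form $l+u$, where $l\in L$ and
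$$
\sup_{x\in D}|u(x)|+\varepsilon\|u\|\le(C+1)\varepsilon .
$$
We may therefore assume that $L\subset(C+2)B_{E^*}$. Define $T:E\to\ell^\infty(L)$ by $Tx=(l(x))_{l\in L}$. It is a restriction of the adjoint of the natural weakly compact operator $\ell^1(L)\to E^*$, so it is weakly compact. Finally, $\|T\|\le C+2$ and $\|x\|\le\|Tx\|+(C+1)\varepsilon$ on $D$. $\square$

Thus it is enough to prove the main result for spaces with the W.N.P.

## 3. Subspaces without $\ell^1$ are Asplund spaces.

Let $\mathcal T$ be the set of finite words in $0$ and $1$, ordered by extension $\preceq$. We write $|t|$ for the length of $t$ and $st$ for concatenation. A *branch* is an infinite word $\sigma=\sigma(0)\sigma(1)\ldots$, and $\sigma|k$ is its initial part of length $k$. The longest common initial part of $t$ and $\sigma$ is $t\wedge\sigma$. We write $t_n\to\sigma$ if $|t_n\wedge\sigma|\to\infty$.

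A node $t$ has one of three *positions* relative to $\sigma$. It is *on* $\sigma$, written $t\prec\sigma$, if it is an initial part of $\sigma$. Otherwise it is *left* of $\sigma$ if $\sigma(|t\wedge\sigma|)=1$, and *right* of $\sigma$ if $\sigma(|t\wedge\sigma|)=0$.

We need two known theorems. The first is due to Stegall [St, Thm. 1]. *If $E$ is separable and $E^*$ is not, then there are a bounded family $(x_t)_{t\in\mathcal T}$ in $E$ and functionals $x^*_\sigma\in B_{E^*}$ such that*
$$
|x_\sigma^*(x_t)-1|\le\tfrac18\ \text{ if } t\prec\sigma,\qquad |x_\sigma^*(x_t)|\le\tfrac18\ \text{ if } t\not\prec\sigma. \tag{3.1}
$$

For the second, let $\mathcal E$ be the set of maps $i:\mathcal T\to\mathcal T$ such that $i(t)a\preceq i(ta)$ for $a=0,1$, and such that $|i(t)|$ depends only on $|t|$. It is closed under composition and is a Polish space under pointwise convergence. Each $i\in\mathcal E$ also acts on branches. Milliken's theorem ([Mi], see also [To, Ch. 6]) states: *for every analytic $\mathcal A\subset\mathcal E$ there is $i_0\in\mathcal E$ such that $\{i_0\circ i:i\in\mathcal E\}$ is contained in $\mathcal A$ or disjoint from it.*

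Part (ii) of the next lemma is a form of a canonization theorem of Argyros, Dodos and Kanellopoulos [ADK]. We include a proof of the version we use.

**Lemma 3.1.** *Suppose that $E$ is separable and does not contain $\ell^1$, and that $E^*$ is not separable. Then there are a bounded family $(z_t)_{t\in\mathcal T}$ in $E$ and functionals $z^*_\sigma\in B_{E^*}$ with the following properties.*

*(i) $z_\sigma^*(z_s-z_t)\ge3/4$ whenever $s\prec\sigma$ and $t\not\prec\sigma$.*

*(ii) For each branch $\sigma$ and each position there is $z^{**}\in E^{**}$ such that $z_{t_n}\to z^{**}$ in the $w^*$-topology whenever $t_n\to\sigma$ and all $t_n$ have that position.*

*Proof.* Start with families satisfying (3.1). Call a sequence $(t_n)_{n\ge0}$ *regular* if, for some branch $\sigma$, all $t_n$ have the same position and
$$
|t_n|<|t_{n+1}\wedge\sigma|,\qquad \sigma(|t_n|)=0\qquad(n\ge0).
$$
There are three kinds of regular sequences, one for each position, and each kind is closed under subsequences. For each kind we fix a model sequence $(p_n)$ with branch $\pi$:

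- on: $p_n=0^n$ and $\pi=000\ldots$;
- left: $p_n=(10)^n0$ and $\pi=1010\ldots$;
- right: $p_n=0^{2n}1$ and $\pi=000\ldots$.

The regular sequences of a given kind are exactly the sequences $(i(p_n))$ with $i\in\mathcal E$. Such images are regular by the definition of $\mathcal E$. Conversely, let $(t_n)$ be regular. In the first case put $\lambda_n=|t_n|$. In the other two put $\lambda_{2n}=|t_n\wedge\sigma|$ and $\lambda_{2n+1}=|t_n|$. Then $(\lambda_k)$ is strictly increasing and $\sigma(\lambda_k)=\pi(k)$. Set $i(\pi|k)=\sigma|\lambda_k$ and $i(p_n)=t_n$. Define each remaining value $i(ta)$ by padding $i(t)a$ with zeros to length $\lambda_{|t|+1}$. This gives the required $i\in\mathcal E$.

Fix a kind, and let $\mathcal A$ consist of those $i$ for which $(x_{i(p_n)})$ is not weakly Cauchy. This set is analytic, being the projection of a Borel subset of $\mathcal E\times(B_{E^*},w^*)$. Take $i_0$ from Milliken's theorem. By Rosenthal's $\ell^1$-theorem $(x_{i_0(p_n)})$ has a weakly Cauchy subsequence. Thus $i_0\circ i\notin\mathcal A$ for some $i$, and hence for all $i$.

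Replace $x_t$ by $x_{i_0(t)}$ and $x^*_\sigma$ by $x^*_{i_0(\sigma)}$. This preserves (3.1). Since $\mathcal E$ preserves each kind, we can treat the three kinds in succession. We may therefore assume that $(x_{t_n})$ is weakly Cauchy for every regular $(t_n)$.

Let $\hat t$ and $\hat\sigma$ be obtained from $t$ and $\sigma$ by inserting a $0$ before every digit. Put $z_t=x_{\hat t}$ and $z^*_\sigma=x^*_{\hat\sigma}$. Positions are preserved, so (i) holds. Also $\hat\sigma(|\hat t|)=0$ for all $t$ and $\sigma$.

If (ii) failed, there would be sequences $s_n\to\sigma$ and $t_n\to\sigma$ in the same position, and $x^*\in E^*$, for which $x^*(z_{s_n})$ and $x^*(z_{t_n})$ have different limits. Choosing sufficiently late terms alternately from $(\hat s_n)$ and $(\hat t_n)$ would give a regular sequence along which $(x_t)$ is not weakly Cauchy. $\square$

The differences $z_v-z_{v0}$ and the four-term vectors below are modelled on those in the proof of [OT, Thm. 6.5]. That proof rests on an explicit estimate in the norm of $JT$. No such estimate is available here, and we replace it by an ordinal rank argument in the spirit of [Bo].

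Recall that a tree of finite sequences is *well-founded* if it has no infinite branch. Well-founded trees on a countable set have countable ranks, and these ranks are unbounded in $\omega_1$. If there is a strictly increasing map from one well-founded tree into another, then the rank of the first is at most that of the second (see [K, 2.E]).

**Theorem 3.2.** *If $E$ is separable, has the W.N.P. and does not contain $\ell^1$, then $E^*$ is separable.*

*Proof.* Suppose that $E^*$ is not separable, and take $(z_t)$ and $(z_\sigma^*)$ from Lemma 3.1.

*Step 1.* A *move at* $w\in\mathcal T$ is a quadruple $\mu=(m,n,g,h)$. Here $m,n\ge0$ are integers, $g$ is a rational convex combination of the vectors $z_{w0^k}$ with $k\le m$, and $h$ is a rational convex combination of those with $k>m$. Put
$$
v=w0^m10^n,\qquad d(\mu)=z_v-z_{v0},\qquad y(\mu)=d(\mu)-(g-h).
$$
The move *ends at* $v1$. A *play* is a finite or infinite sequence of moves, in which the first move is at the empty word and each later move is at the node where its predecessor ends. There are only countably many moves.

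**Claim 1.** *If $(\mu_j)$ is an infinite play, then $y(\mu_j)\to0$ weakly.*

*Proof of Claim 1.* The end nodes determine a branch $\sigma$. In the $j$-th move, $v_j$ and the nodes occurring in $g_j$ are on $\sigma$. The node $v_j0$ and the nodes occurring in $h_j$ are left of $\sigma$. All these nodes agree with $\sigma$ in at least the first $2(j-1)$ digits. By Lemma 3.1.(ii) both $z_{v_j}-g_j$ and $z_{v_j0}-h_j$ tend weakly to $0$. Their difference is $y(\mu_j)$, which proves the claim.

For $r\in\mathbb N$ let $\mathcal P_r$ be the tree of finite plays $(\mu_1,\ldots,\mu_k)$ such that every convex combination of $y(\mu_1),\ldots,y(\mu_k)$ has norm at least $1/r$. By Claim 1 and Mazur's theorem each $\mathcal P_r$ is well-founded. Fix a well-founded tree $\mathcal S$ of finite sequences of non-negative integers such that
$$
\operatorname{rank}\mathcal S>\operatorname{rank}\mathcal P_r\qquad\text{for all } r\in\mathbb N. \tag{3.2}
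$$

*Step 2.* Let $\mathcal T_{\mathcal S}$ consist of the initial parts of the words
$$
0^{m_1}10^{n_1}1\cdots0^{m_k}10^{n_k}1,\qquad (n_1,\ldots,n_k)\in\mathcal S,\quad m_1,\ldots,m_k\ge0 .
$$
Since $\mathcal S$ is well-founded, a branch whose initial parts all lie in $\mathcal T_{\mathcal S}$ contains only finitely many $1$'s.

**Claim 2.** *The closed convex hull $D$ of $\{z_v-z_{v0}:v\in\mathcal T_{\mathcal S}\}$ is weakly compact.*

*Proof of Claim 2.* Let $v_n\in\mathcal T_{\mathcal S}$ be distinct. After passing to a subsequence, $v_n\to\sigma$ for some branch $\sigma$. By the preceding observation $\sigma$ is eventually $0$. Hence, for large $n$, the nodes $v_n$ and $v_n0$ are either both on $\sigma$ or both right of $\sigma$. Lemma 3.1.(ii) gives $z_{v_n}-z_{v_n0}\to0$ weakly. The claim follows from the theorems of Eberlein–Šmulian and Krein.

*Step 3.* Choose a weakly compact $T$ with $\|x\|\le\|Tx\|+1/4$ on $D$, and fix an integer $r>4\|T\|$. For each $w\in\mathcal T$ the sequence $(z_{w0^k})_k$ is weakly Cauchy. By Lemma 2.1.(ii) there are $m(w)$, $g(w)$ and $h(w)$, admissible for a move at $w$, such that
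$$
\|T(g(w)-h(w))\|\le1/4. \tag{3.3}
$$
To $(n_1,\ldots,n_k)\in\mathcal S$ we assign the play $(\mu_1,\ldots,\mu_k)$ whose $j$-th move, made at the current node $w$, is $(m(w),n_j,g(w),h(w))$.

**Claim 3.** *This play belongs to $\mathcal P_r$.*

*Proof of Claim 3.* Let $c_j\ge0$ and $\sum c_j=1$. Then $x=\sum c_jd(\mu_j)$ belongs to $D$. If $\sigma$ passes through the last end node, then $\|x\|\ge z^*_\sigma(x)\ge3/4$ by Lemma 3.1.(i). Thus $\|Tx\|\ge1/2$, and (3.3) gives
$$
\Big\|T\sum c_jy(\mu_j)\Big\|\ge\frac14 .
$$
Consequently $\|\sum c_jy(\mu_j)\|\ge1/r$, as claimed.

We have defined a strictly increasing map $\mathcal S\to\mathcal P_r$. This contradicts (3.2). $\square$

## 4. Subspaces without $\ell^1$ have the Radon–Nikodým property.

When the dual is separable, the differences of a bounded martingale lie in a weakly compact set outside an event of small probability. This leads to the second part of the main result.

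**Theorem 4.1.** *If $E$ has the W.N.P. and does not contain $\ell^1$, then $E$ is an Asplund space with the Radon–Nikodým property.*

*Proof.* The first assertion is Theorem 3.2, applied to the separable subspaces of $E$. The Radon–Nikodým property is separably determined, so for the second assertion we may assume that $E^*$ is separable.

Suppose that $E$ fails the property. Then there is a $B_E$-valued martingale $(f_n)$ of simple functions on $[0,1]$ that is not Cauchy in $L^1(E)$ [DU, Ch. V]. After passing to a subsequence, its differences $d_n=f_{n+1}-f_n$ satisfy $\int\|d_n\|\ge4\delta$ for some $\delta>0$.

Let $(x_k^*)$ be norm dense in $B_{E^*}$, and put $\rho(x)=\sum_k2^{-k}|x_k^*(x)|$. This norm induces the weak topology on bounded sets. The scalar martingale convergence theorem gives $\rho(d_n)\to0$ almost everywhere. By Egorov's theorem the convergence is uniform on a set $A$ whose complement has measure less than $\delta$. Each set $d_n(A)$ is finite, so
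$$
D=\{0\}\cup\bigcup_nd_n(A)
$$
is weakly compact. Take $T$ satisfying (2.1) for $D$ and $\varepsilon=\delta$. Then
$$
4\delta\le\int\|d_n\|\le\int\|Td_n\|+3\delta .
$$
However, $T$ factors through a reflexive space [DFJP], where uniformly bounded martingales converge in $L^1$. Hence $\int\|Td_n\|\to0$, a contradiction. $\square$

Recall that $E$ has the *inner W.A.P.* if there is $C$ such that every weakly compact operator $U$ defined on $E$ is a norm limit of operators $UV$ with $V\in W(E)$ and $\|V\|\le C$. In that case $E^*$ has the W.A.P. [Ty, 3.4].

**Corollary 4.2.** *A separable space $E$ with the inner W.A.P. has a separable bidual or a quotient isomorphic to $c_0$.*

*Proof.* If the dual of a separable space contains $\ell^1$, then $c_0$ is a quotient of the space [JR]. Otherwise Theorem 4.1 applies to $E^*$. The dual of a separable space has the Radon–Nikodým property only if it is separable [St]. Thus $E^*$ is a separable Asplund space, and $E^{**}$ is separable. $\square$

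The next example answers Problems 6.17.(ii) and (iii) of [OT].

**Example 4.3.** *Neither $JT$ nor $JT^*$ embeds into a space with the unbounded W.A.P. In particular, $JT^*$ fails the W.A.P. and $JT$ fails the inner W.A.P.*

*Proof.* By [LS], the separable space $JT$ does not contain $\ell^1$, its dual is not separable, and $JT^{**}\approx JT\oplus\ell^2(\Gamma)$. Hence $JT$ fails the W.N.P. by Theorem 3.2. Since $JT^{**}$ is weakly compactly generated, it has no quotient $\ell^\infty$, so $JT^*$ does not contain $\ell^1$. But $JT^*$ fails the Radon–Nikodým property by [St]. It therefore fails the W.N.P. by Theorem 4.1. $\square$

## 5. Non-reflexive subspaces contain $\ell^1$ or a space of James type.

Let $(f_n)$ be a basic sequence with closed span $X$. A *zero-sum block* is a finite combination $\sum a_nf_n$ with $\sum a_n=0$. We say that $(f_n)$, and also $X$, is of *James type* if the following conditions hold.

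(a) $(f_n)$ is weakly Cauchy, and $s(\sum a_nf_n)=\sum a_n$ defines a bounded functional on $X$.

(b) $\dim X^{**}/X=1$.

(c) There is $A<\infty$ such that $\|\sum_{j\in B}w_j\|\le A\|\sum_{j=1}^mw_j\|$ for all successive zero-sum blocks $w_1,\ldots,w_m$ and all $B\subset\{1,\ldots,m\}$.

Condition (c) says that the skipped block sequences of the difference basis $(f_n-f_{n-1})$, where $f_0=0$, are uniformly unconditional. The summing bases of $J$ and of all the spaces $J(h_j)$ are of James type; see [BHO] and [OT, section 4].

**Lemma 5.1.** *If $(f_n)$ satisfies (a) and (b), then every sequence of successive zero-sum blocks spans a reflexive subspace $R$.*

*Proof.* Let $x^{**}$ be the $w^*$-limit of $(f_n)$, and put $s_k(\sum a_nf_n)=\sum_{n>k}a_n$. Then $s_k(x)\to0$ for $x\in X$, whereas $x^{**}(s_k)=1$. In particular $X^{**}=X\oplus[x^{**}]$. Infinitely many $s_k$ vanish on $R$. If $x+cx^{**}\in R^{\perp\perp}$ with $x\in X$, then $c=-s_k(x)$ for those $k$, so $c=0$. Thus $R^{\perp\perp}\subset X$, and $R$ is reflexive. $\square$

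A weakly Cauchy sequence is *non-trivial* if it does not converge weakly. We use two known facts about such a sequence. It always has a basic subsequence satisfying (a) [R1, Prop. 2.2]. If it lies in a space with separable dual and the point of continuity property, then it has a subsequence whose closed span satisfies (b). The latter theorem is due to Bellenot and Finet; see [R2]. Recall also that the Radon–Nikodým property implies the point of continuity property.

The stabilization in the next proof follows the method behind Gowers' dichotomy [G2], as developed in [Ma] and [Rd]. The W.N.P. excludes one of the two alternatives.

**Theorem 5.2.** *Suppose that $E$ has the W.N.P. and does not contain $\ell^1$. Then every non-trivial weakly Cauchy sequence in $E$ has a sequence of successive convex combinations that is of James type.*

*Proof.* By Theorem 4.1 and the facts just quoted, we may pass to a basic subsequence $(f_n)$ satisfying (a) and (b). Let $K$ be its basis constant.

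Consider all infinite sequences $N$ of successive rational convex combinations of $(f_n)$. Each of them satisfies (a). It also satisfies (b), since it spans a non-reflexive subspace of $[f_n]$. We have to find one that satisfies (c).

Write $N'\le N$ if $N'$ consists of successive rational convex combinations of terms of $N$. Write $N'\le^*N$ if this holds for a tail of $N'$. By diagonalization, every decreasing sequence $N_1\ge N_2\ge\cdots$ has a lower bound for $\le^*$. Let $Q(N)$ be the set of rational linear combinations of terms of $N$ on which $s$ vanishes. All these sets lie in the countable set $Q=Q((f_n))$.

*Step 1.* For $A\in\mathbb N$ and each $N$ we define subsets $G_A^\xi(N)$ of $Q\times Q$ by transfinite induction. First,
$$
G_A^0(N)=\{(u,v):\|u\|>A\|u+v\|\}.
$$
For $\xi>0$ let $G_A^{<\xi}(N)$ be the union of the earlier sets. A pair $(u,v)$ belongs to $G^\xi_A(N)$ if it belongs to that union or satisfies one of the following conditions.

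(I) For every $N'\le N$ there is $w\in Q(N')$ with $(u+w,v)\in G_A^{<\xi}(N)$.

(II) For every $N'\le N$ there is $w\in Q(N')$ with $(u,v+w)\in G_A^{<\xi}(N)$.

These sets eventually stabilize at a set $G_A(N)$, which is closed under both rules. By induction on $\xi$,
$$
N'\le^*N\quad\text{implies}\quad G_A(N)\subset G_A(N'). \tag{5.1}
$$
Indeed, every sequence below $N'$ has a tail below $N$.

Now enumerate the triples $(A,u,v)$ and construct a decreasing sequence of $N$'s. At the stage assigned to $(A,u,v)$, pass to a smaller $N$ with $(u,v)\in G_A(N)$ if there is one. Let $M$ be a lower bound for $\le^*$. It follows from (5.1) that
$$
G_A(N)=G_A(M)\qquad\text{for all } N\le M \text{ and } A\in\mathbb N. \tag{5.2}
$$
We write $G_A$ for this set. The *rank* of $(u,v)\in G_A$ is the least $\xi$ with $(u,v)\in G_A^\xi(M)$.

*Step 2.* We now use the W.N.P.

**Claim.** *$(0,0)\notin G_A$ for some $A$.*

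*Proof of Claim.* Consider the triples $(A,u,v)$ for which $(u,v)\in G_A$ has rank $\xi>0$ and satisfies (I) at that rank. For each of them choose $w(A,u,v)\in Q(M)$ such that $(u+w(A,u,v),v)$ has smaller rank. There are countably many such triples, and (I) applies to every tail of $M$. We can therefore choose all these vectors as successive blocks of $(f_n)$. Their closed span $R$ is reflexive by Lemma 5.1.

By Lemma 2.1.(i) there is a weakly compact $T$ with $\|u\|\le2\|Tu\|$ on $R$. By Lemma 2.1.(ii) there are $N'=(g_k)\le M$ and a vector $y$ such that
$$
\sum_k\|Tg_k-y\|\le(8K\|s\|)^{-1}.
$$
If $v=\sum a_kg_k\in Q(N')$, then $|a_k|\le2K\|s\|\,\|v\|$ and $Tv=\sum a_k(Tg_k-y)$. Hence $\|Tv\|\le\|v\|/4$. For $u\in R$ and $v\in Q(N')$ we obtain
$$
\|u\|\le2\|T\|\,\|u+v\|+\tfrac12\|v\|\le\big(2\|T\|+\tfrac12\big)\|u+v\|+\tfrac12\|u\|,
$$
and consequently
$$
\|u\|\le(4\|T\|+1)\|u+v\|. \tag{5.3}
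$$

Take an integer $A\ge4\|T\|+1$, and suppose that $(0,0)\in G_A$. Starting from $(0,0)$, we lower the rank repeatedly. If (I) holds, we add the chosen vector $w(A,u,v)$ to the first coordinate. Otherwise we apply (II) with $N'$. After finitely many steps we reach a pair of rank $0$ with $u\in R$ and $v\in Q(N')$. This contradicts (5.3) and proves the claim.

*Step 3.* Fix $A$ as in the claim. Call $N$ *safe* for a pair $(u,v)\notin G_A$ if neither $(u+w,v)$ nor $(u,v+w)$ belongs to $G_A$ for any $w\in Q(N)$. By (5.2), and the closure of $G_A$ under (I) and (II), every $N\le M$ has a sequence below it that is safe for the given pair. Safety is preserved on passing to smaller sequences.

We construct $M\ge N_0\ge N_1\ge\cdots$, vectors $h_k$, and finite sets $F_k\subset Q$. Let $N_0$ be safe for $(0,0)$. Given $N_{k-1}$, let $h_k$ be its first term. Choose $F_k$ so that, for each $i\le k$, every zero-sum combination of $h_i,\ldots,h_k$ of norm at most $2K$ is within $2^{-k}$ of a rational zero-sum combination of $h_i,\ldots,h_k$ belonging to $F_k$. Then choose $N_k\le N_{k-1}$, starting after $h_k$, that is safe for all pairs $(u,v)\notin G_A$ with
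$$
u,v\in(F_1\cup\{0\})+\cdots+(F_k\cup\{0\}).
$$

Let $w_1,\ldots,w_m$ be zero-sum blocks of $(h_k)$, where $w_j$ is supported in $(k_{j-1},k_j]$ and $0=k_0<k_1<\cdots<k_m$. Assume that $\|\sum w_j\|=1$. Then $\|w_j\|\le2K$, so there is $\tilde w_j\in F_{k_j}\cap Q(N_{k_{j-1}})$ with $\|w_j-\tilde w_j\|\le2^{-k_j}$.

Given $B\subset\{1,\ldots,m\}$, start from $(0,0)$ and add the $\tilde w_j$ in order, to the first coordinate if $j\in B$ and to the second otherwise. By safety the pair never enters $G_A$. In particular the final pair is not in $G^0_A(M)$, so
$$
\Big\|\sum_{j\in B}w_j\Big\|\le1+\Big\|\sum_{j\in B}\tilde w_j\Big\|\le1+A\Big\|\sum_{j=1}^m\tilde w_j\Big\|\le1+2A .
$$
Thus $(h_k)$ satisfies (c). $\square$

**Corollary 5.3.** *Suppose that $E$ has the unbounded W.A.P., or that $\omega(S^*)\le C\omega(S)$ for all operators $S$ into $E$.*

*(i) Every non-reflexive subspace of $E$ contains $\ell^1$ or a space of James type. In particular, it contains an unconditional basic sequence.*

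*(ii) Every infinite-dimensional subspace of $E$ contains $\ell^1$ or an infinite-dimensional reflexive subspace.*

*Proof.* All subspaces of $E$ have the W.N.P. by section 2. A non-reflexive subspace without $\ell^1$ contains a non-trivial weakly Cauchy sequence, by Rosenthal's $\ell^1$-theorem. Theorem 5.2 gives a sequence $(h_k)$ of James type in it. The sequence $(h_{2k}-h_{2k-1})$ is unconditional by (c), and it spans a reflexive subspace by Lemma 5.1. Both assertions follow. $\square$

**Remarks 5.4.** (i) A non-reflexive space without unconditional basic sequences cannot embed into a space with the W.A.P. This applies to every non-reflexive hereditarily indecomposable space, and so extends the example of [ArT, Prop. 14.10].

(ii) Reflexive spaces and $\ell^1$ have the W.A.P. Hence a Banach space has an infinite-dimensional subspace with the W.A.P. if and only if it contains $\ell^1$ or an infinite-dimensional reflexive subspace. Gowers' space from [G1] has no such subspace.

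## 6. $J_2(\ell^2)$ does not have the W.A.P. and related examples.

Let $1<p<\infty$. Let $Z=\ell^q$ if $1<q<\infty$, and $Z=c_0$ if $q=\infty$. Write $(e_l)$ for the unit vector basis of $Z$ and $Q_j$ for the projection onto its first $j$ coordinates.

The space $J_p(Z)$ consists of the null sequences $x=(x_n)$ in $Z$ of finite $p$-variation. In terms of the increments $u_n=x_n-x_{n+1}$, its norm is
$$
\|x\|=\sup\Big(\sum_i\Big\|\sum_{n\in I_i}u_n\Big\|^p\Big)^{1/p}, \tag{6.1}
$$
where the supremum is over finite families of disjoint finite intervals. We regard $x$ as a matrix with rows $x_n$ and entries $x_n(l)$. In this section $f_n\otimes z=(z,\ldots,z,0,0,\ldots)$, with $n$ copies of $z$. Thus $x=\sum f_n\otimes u_n$ and $\|f_n\otimes z\|=\|z\|$.

As in the scalar case, the rows form a Schauder decomposition whose successive blocks satisfy an upper $\ell^p$-estimate. It is therefore shrinking, and the entry functionals span a dense subspace of $J_p(Z)^*$. Consequently *the weak topology on bounded sets is that of entrywise convergence.*

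If $q<\infty$, an entrywise limit of a bounded sequence has rows in $\ell^q$ and finite $p$-variation, so its rows converge in norm. Hence a subspace of $J_p(\ell^q)$ is reflexive provided that the columns of all such limits of its elements tend to $0$.

Problem 2.4 of [OT] asks whether $J_p(E)$ has the W.A.P. for every reflexive $E$. For $E=\ell^q$ the answer depends on two triangular truncations. The first lemma uses the bisection argument of Christ and Kiselev [CK].

**Lemma 6.1.** *Let $p<q\le\infty$ and $C=(1-2^{1/q-1/p})^{-1}$. Replacing the increments $(u_j)$ by $(Q_ju_j)$ increases the norm (6.1) by a factor of at most $C$.*

*Proof.* For a finite interval $I$, let $v(I)$ be the $p$-th power of (6.1) computed with subintervals of $I$ only. Since $v$ is superadditive, it suffices to prove
$$
\Big\|\sum_{j\in I}Q_ju_j\Big\|\le Cv(I)^{1/p}.
$$
We use induction on $|I|$, and we may assume that $v(I)>0$. Let $m\in I$ be least with $v(I\cap[1,m])>v(I)/2$. The parts $I'$ and $I''$ of $I$ before and after $m$ satisfy $v(I'),v(I'')\le v(I)/2$. We have
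$$
\sum_{j\in I}Q_ju_j=Q_m\sum_{j\in I,\ j\ge m}u_j+\sum_{j\in I'}Q_ju_j+(\mathrm{Id}-Q_m)\sum_{j\in I''}Q_ju_j .
$$
The last two terms have disjoint supports. The norm is therefore at most $(1+2^{1/q-1/p}C)v(I)^{1/p}=Cv(I)^{1/p}$. $\square$

For a matrix $x$, let $x^+$ be obtained by replacing the entries $x_n(l)$ with $n\ge l$ by $0$.

**Lemma 6.2.** *Let $1<q\le p$. The ratio $\|x^+\|/\|x\|$ is unbounded on the non-zero finitely supported matrices with zero diagonal.*

*Proof.* In this proof $C$ denotes constants depending only on $p$ and $q$.

*Step 1.* Let $N=2^k$. For $1\le l<N$ let $\lambda(l)$ be the largest power of $2$ dividing $l$, and put
$$
a_n(l)=\lambda(l)^{1/p}\max\{0,\ 1-|n-l|/\lambda(l)\}.
$$
Columns with the same $\lambda$ have disjoint supports. If $|n-n'|=h$, summing over the powers $\lambda$ of $2$ gives
$$
\|a_n-a_{n'}\|\le\sum_\lambda2\lambda^{1/p}\min\{1,h/\lambda\}\le Ch^{1/p}.
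$$
Since $a_n=0$ for $n\ge N$, we get
$$
\|a\|^p\le CN,\qquad\text{while}\qquad\sum_la_l(l)^p=\sum_l\lambda(l)=kN/2. \tag{6.2}
$$

*Step 2.* Let $L=2^m$. Define an $L\times L$ matrix $b$ with rows
$$
b_n=(m+1)^{-1}L^{-1/q}\sum_{I\ni n}\chi_I ,
$$
where $I$ runs over the dyadic subintervals of $\{1,\ldots,L\}$. Its diagonal entries equal $L^{-1/q}$, and $\|b_n\|\le C/(m+1)$.

Suppose that the smallest dyadic interval containing $n\ne n'$ has length $2^i$. Since $q\le p$,
$$
\|b_n-b_{n'}\|^p\le C(m+1)^{-p}(2^i/L)^{p/q}\le C(m+1)^{-p}2^i/L .
$$
In an increasing sequence of indices, at most $L/2^i$ consecutive pairs are of this kind, since they straddle midpoints of distinct dyadic intervals of length $2^i$. Summing over $i$, we find that every translate of $b$, extended by zeros, has norm at most $\beta_m=Cm^{1/p-1}$. Note that $\beta_m\to0$.

*Step 3.* Replace each entry $a_n(l)$ by an $L\times L$ block with constant entries $L^{-1/q}a_n(l)$. This preserves the norm. From the $l$-th diagonal block subtract $a_l(l)b$. The resulting matrix $x$ has zero diagonal, and
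$$
\|x\|\le\|a\|+\beta_m\sum_la_l(l).
$$
Consider $x^+$ on the $l$-th block of columns. There the first row of the $l$-th block of rows has norm at least $(1-\beta_m)a_l(l)$, and the first row of the next block vanishes. Hence, for large $m$,
$$
\|x^+\|^p\ge(1-\beta_m)^p\sum_la_l(l)^p .
$$
Let $m\to\infty$, use (6.2), and then let $k\to\infty$. $\square$

**Theorem 6.3.** *Let $1<p,q<\infty$. Then $J_p(\ell^q)$ has the W.A.P. if and only if $q>p$. For $q\le p$ it fails even the W.N.P.*

*Proof.* *The case $q>p$.* Let $D$ be weakly compact and $\varepsilon>0$. For fixed $j$, the functions $x\mapsto Q_jx_n$ are weakly continuous on $D$, uniformly bounded and pointwise null. They are therefore weakly null in $C(D,\mathbb R^j)$. Mazur's theorem gives successive finite intervals $H_j$, and convex combinations $A_jx=\sum_{n\in H_j}c_nx_n$, such that
$$
\|Q_jA_jx\|\le2^{-j-2}\varepsilon,\qquad x\in D .
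$$
Put $n_j=\max H_j$ and
$$
Ux=\sum_jf_{n_j}\otimes Q_j(A_jx-A_{j+1}x),\qquad V=\mathrm{Id}-U. \tag{6.3}
$$
Then $\|Ux\|\le\varepsilon/2$ on $D$. The sequence $(A_jx)_j$ is an average of subsequences of $x$, so its norm is at most $\|x\|$. Lemma 6.1 gives $\|U\|\le C$.

Next, $A_j(f_{n_i}\otimes z)$ equals $z$ for $i\ge j$ and $0$ for $i<j$. Telescoping yields $Q_jA_jUx=Q_jA_jx$. Thus $V$ maps into the subspace defined by
$$
Q_jA_jx=0\qquad\text{for all } j. \tag{6.4}
$$
These equations pass to entrywise limits, and they force each convergent column to tend to $0$. The subspace is therefore reflexive, and $V$ is weakly compact. This proves (1.1).

*The case $q\le p$.* The subspace $R=\{x:x_n(l)=0\text{ for }n\ge l\}$ is reflexive. If the W.N.P. holds, Lemma 2.1.(i) gives a weakly compact $T$ with $\|x\|\le2\|Tx\|$ on $R$. For each $k$ let $y_k$ be the weak limit of $T(f_n\otimes e_k)$ as $n\to\infty$.

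Fix $\delta>0$. Using Lemma 2.1.(ii), choose inductively integers $k_1<k_2<\cdots$ and successive convex combinations $g_j$ of $(f_n)$ with the following properties. All indices occurring in $g_j$ are less than $k_{j+1}$, and
$$
\|T(g_j\otimes e_{k_l})-y_{k_l}\|<\delta\qquad(l\le j).
$$
The map $\Phi(f_j\otimes e_l)=g_j\otimes e_{k_l}$ is an isometry on finitely supported matrices. Indeed, it is an average of isometries, and the reverse inequality follows by using in (6.1) intervals that do not split any $g_j$.

Let $x=\sum u_j(l)f_j\otimes e_l$ be finitely supported with zero diagonal. Then $\sum_{j\ge l}u_j(l)=x_l(l)=0$ for every $l$. It follows that
$$
x^+=\sum_{j<l}u_j(l)f_j\otimes e_l,\qquad \Phi x^+\in R,\qquad \|T\Phi(x-x^+)\|\le\delta\sum_{j,l}|u_j(l)| .
$$
Hence $\|x^+\|\le2\|T\|\,\|x\|+2\delta\sum|u_j(l)|$. Letting $\delta\to0$ contradicts Lemma 6.2. $\square$

The space $J_2(\ell^2)$ has a separable bidual, so the necessary conditions of Theorem 4.1 do not imply the W.N.P. In the other direction, the conclusion of that theorem cannot be improved to separability of the bidual. The following space is of the James–Lindenstrauss kind [L].

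**Example 6.4.** *Let $Y\subset J_p(c_0)$ consist of the $x$ whose increments satisfy $u_n=Q_nu_n$ for all $n$. Then $Y$ has the W.A.P. and $Y^*$ is separable, but $Y^{**}$ is not separable.*

*Proof.* The construction (6.3) and its estimates also apply for $q=\infty$. Since $n_j\ge j$, the operator $V$ maps $Y$ into itself. An entrywise limit of a bounded sequence in $VY$ has finite $p$-variation in $\ell^\infty$ and satisfies (6.4). Its rows therefore tend to $0$ in norm. Its increments satisfy $u_n=Q_nu_n$, so its rows lie in $c_0$ and it belongs to $Y$. Thus $V$ is weakly compact on $Y$.

The dual of $J_p(c_0)$ is separable, and hence so is $Y^*$. Finally, $x\mapsto x_1$ maps $B_Y$ onto a dense subset of $B_{c_0}$. Thus $c_0$ is a quotient of $Y$, and $\ell^\infty$ is a quotient of $Y^{**}$. $\square$

Recall that $\ell^1$ has the W.A.P. and $c_0$ has the inner W.A.P. [OT, Examples 5.1]. Our last example therefore answers both parts of [OT, Problem 5.7] in the negative.

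**Example 6.5.** *For $1<p<\infty$, the Bochner space $L^p([0,1];\ell^1)$ fails the unbounded W.A.P., and $L^p([0,1];c_0)$ fails the inner W.A.P.*

*Proof.* For each $k$ divide $[0,1]$ into $k$ equal intervals $I_{k,i}$, and put $h_{k,i}=k^{1/p}\chi_{I_{k,i}}e_k$. Every functional $\varphi$ on $L^p(\ell^1)$ satisfies $|\varphi(f)|\le\int G\|f\|$ for some $G\in L^{p'}$. Hence $|\varphi(h_{k,i})|\le\|G\chi_{I_{k,i}}\|_{p'}\to0$ as $k\to\infty$, uniformly in $i$. So the vectors $h_{k,i}$ together with $0$ form a weakly compact set.

Suppose that an operator $V$ satisfies $\|h_{k,i}-Vh_{k,i}\|<1/2$ for all $k,i$. By Hölder's inequality,
$$
\int_{I_{k,i}}e_k^*\big(V(\chi_{I_{k,i}}e_k)\big)\ge\frac1{2k}.
$$
Averaging over signs gives functions $r_k=\sum_i\pm\chi_{I_{k,i}}$ with
$$
\int r_k\,e_k^*\big(V(r_ke_k)\big)\ge\frac12 .
$$
The operator $Pf=(\int r_ke_k^*(f))_k$ is bounded from $L^p(\ell^1)$ to $\ell^1$. The $k$-th coordinate of $PV(r_ke_k)$ is at least $1/2$, so $PV$ is not compact. By the Schur property of $\ell^1$, the operator $V$ is not weakly compact.

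The second assertion follows because $L^p(c_0)^*=L^{p'}(\ell^1)$. $\square$

Proposition 2.2 and Theorem 4.1 suggest two questions that we leave open.

**Problems 6.6.** *(i) Does every space with the bounded W.N.P. embed into a space with the W.A.P.?*

*(ii) Does every separable space that has the W.A.P. and does not contain $\ell^1$ embed into a separable dual space?*
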